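# Ghost-free linear perturbations for geometric acceleration in $f(Q,C)$ theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagrangians $f(Q,C)$ linear in the boundary term give second-order Friedmann equations on Connection I. It has been suggested that they could avoid the ghosts of $f(Q)$ gravity. We settle this question at linear order by deriving the reduced quadratic action at every wavenumber. When $f_Q-f_C$ evolves, scalar perturbations carry an Ostrogradsky ghost unless $f_{CC}=0\neq f_{QC}$. In this exceptional class, stability is governed by the free function of the connection, which the background does not see. Ghosts and gradient instabilities can be removed above any prescribed wavenumber $k_0>0$ if and only if $f_Q-f_C$ decreases. The restriction $k_0>0$ cannot be dropped. The damped DGP model meets the criterion from the big bang to the de Sitter future, over a range that contains its observational fit. Neither the undamped model nor the $f(Q)$ counterpart does.

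## I. Introduction

Cosmic acceleration can be described by a cosmological constant, but it may instead signal a change in the gravitational action. Distance measurements cannot decide the matter, since many actions share one expansion history. Their perturbations tell them apart, and often rule them out.

In symmetric teleparallel geometry the Ricci scalar splits as $\mathring R=Q+C$ into a non-metricity scalar and a divergence [1]. This leads to $f(Q)$ [2] and $f(Q,C)$ [3,4] theories. Flat $f(Q)$ cosmologies are either strongly coupled or contain a ghost [5] (see also [6]). A scalar field coupled to $Q$ produces a ghost on all three flat connections [7]. Ref. [8] argues that the obstruction extends to generic $f(Q,C)$, and stresses that any degenerate exception must be exhibited explicitly. Perturbation equations for $f(Q,C)$ were given in [9], and the sector equivalent to $f(\mathring R)$ was studied in [10].

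Against this background, Artola, Ayuso, Lazkoz, Olmo and Salzano [11] introduced the models $f=Q+\alpha C/g(Q)$. They mapped them to $f(Q)$ at the background level and fitted a damped Dvali–Gabadadze–Porrati (DGP) example to data. They proposed that this example might be ghost-free, and that expansion laws discarded in $f(Q)$ might be recovered in this way. They did not analyze perturbations.

In this work we prove a precise version of both proposals and determine its limits. The mechanism is a degenerate kinetic matrix, an idea familiar from scalar-tensor theories [12]. All results concern linear perturbations on Connection I. They do not remove the strong-coupling objection of [5,8], to which we return in Sec. VII.

## II. $f(Q,C)$ gravity

With $8\pi G_N=1$, the action is

$$
S=\frac12\int d^4x\sqrt{-g}\,f(Q,C)+S_{\rm m},\qquad C=-\mathring\nabla_\mu(Q^\mu-\tilde Q^\mu).\tag{1}
$$

The connection is $\Gamma^\alpha{}_{\mu\nu}=(\partial x^\alpha/\partial\xi^\beta)\,\partial_\mu\partial_\nu\xi^\beta$. On a spatially flat Friedmann spacetime, Connection I has $\xi^0=\xi^0(t)$ and $\xi^i=x^i$. Its only nonzero component is

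$$
\Gamma^0{}_{00}=\ddot\xi^0/\dot\xi^0\equiv\gamma(t),
$$

and $Q=-6H^2$, $C=6(3H^2+\dot H)$.

Matter consists of irrotational barotropic fluids with $\sigma_I=\rho_I+p_I>0$. Each is either dust or has squared sound speed $c_I^2>0$. We write $\sigma=\sum_I\sigma_I$ and

$$
F=f_Q,\quad G=f_C,\quad \chi=F-G,\quad \Theta=2FH+\dot G,\quad U=QF+CG-f .
$$

The background equations [4,11] then read

$$
\rho=3FH^2+3H\dot G-\tfrac12U,\qquad \dot\Theta=3H\dot G-\sigma .\tag{2}
$$

They do not involve $\gamma$, so every smooth $\gamma(t)$ gives a solution.

The first equation is free of $\ddot H$ exactly when $f_{CC}=0$. For the *affine* Lagrangians it becomes

$$
f=f_0(Q)+f_1(Q)\,C,\qquad \rho=\tfrac12f_0-Qf_{0,Q}+3Q^2f_{1,Q}.\tag{3}
$$

The models of [11] have $f_0=Q$ and $f_1=\alpha/g$.

Throughout we assume

$$
H>0,\quad \dot H<0,\quad F>0,\quad \Theta\neq0,\quad \dot\chi\neq0 .\tag{4}
$$

The last condition excludes the $f(\mathring R)$ sector of [10].

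## III. Generic perturbation setup

### A. Quadratic action

Replace $f$ by its tangent plane at an auxiliary point $(\hat Q,\hat C)$, so that $F$, $G$ and $U$ become functions of that point. At second order this only adds the Hessian of $f$ evaluated on $(Q-\hat Q,\,C-\hat C)$. The linear theory is therefore unchanged, even if the Hessian is singular. After one integration by parts,

$$
L=\tfrac12\sqrt{-g}\left[F\mathring R-U-\partial_\mu\chi\,(Q^\mu-\tilde Q^\mu)\right]+L_{\rm m},\tag{5}
$$

$$
Q^\mu-\tilde Q^\mu=g^{-1}\partial_\nu(g\,g^{\mu\nu})+g^{\alpha\beta}\Gamma^\mu{}_{\alpha\beta}-g^{\mu\nu}\Gamma^\alpha{}_{\alpha\nu}.
$$

Use ADM variables in the unitary gauge $\chi=\chi(t)$, $\xi^i=x^i$. There $\Gamma^i{}_{\mu\nu}=0$ and $\Gamma^0{}_{\mu\nu}=\partial_\mu\partial_\nu\xi^0/\dot\xi^0$. The $\partial_\mu\chi$ term of (5) equals $\dot\chi\sqrt h\,K+L_2$, where $K$ is the mean curvature and

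$$
L_2=\frac{\dot\chi\sqrt h}{2}\left[\frac{\partial_iN^i-N^i\partial_i\ln\dot\xi^0}{N}-\frac{Ng^{ij}\partial_i\partial_j\xi^0}{\dot\xi^0}\right].\tag{6}
$$

Up to a divergence, the remainder $L_1=L-L_2$ has the covariant form

$$
L_1=\tfrac12\sqrt{-g}\left[F\mathring R-U+\partial^\mu\chi\,\partial_\mu\ln(-\partial^\nu\chi\,\partial_\nu\chi)\right]+L_{\rm m}.
$$

The first variation of $L_2$ is a spatial divergence. Hence the background is a stationary point of both pieces, and their second variations are separately gauge invariant.

Tensor and transverse vector perturbations do not enter (6) at second order. They behave as in General Relativity with squared Planck mass $F$. The transverse part of $\delta\xi^i$ drops out.

For a scalar mode with wavenumber $k\neq0$, put $\kappa=k^2/a^2$. We work in the flat gauge $h_{ij}=a^2\delta_{ij}$, with

$$
N=1+A,\qquad B=\partial_iN^i,\qquad \pi=\delta\xi^0/\dot\xi^0,\qquad E=-\partial_i\delta\xi^i .
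$$

In this gauge $K^i{}_j=(H\delta^i_j-\partial_jN^i)/N$. Let $n^\mu$ be the unit normal. Through second order and up to divergences, the logarithmic term of $L_1$ equals

$$
Na^3K\,n^\mu\partial_\mu\chi-a^3\kappa\left(A\,\delta\chi+2H\delta\chi^2/\dot\chi\right).
$$

Therefore

$$
L_1=Na^3\left[\tfrac F2(K_{ij}K^{ij}-K^2)-Kn^\mu\partial_\mu G-\tfrac U2\right]+a^3\kappa\left(A\,\delta G-\frac{2H}{\dot\chi}\delta\chi^2\right)+L_{\rm m}.\tag{7}
$$

For $L_2$, take the wavevector along $x^1$ and the unitary-gauge metric $h_{ij}=a^2e^{2\zeta}\,{\rm diag}(e^{2E},1,1)$. Expanding (6) gives

$$
L_2=\tfrac12a^3\dot\chi\left[(E+\dot\pi_u+\gamma\pi_u-A_u-\zeta)(B_u-\kappa\pi_u)+4\zeta B_u\right].\tag{8}
$$

With $\tau=\delta\chi/\dot\chi$, the unitary-gauge variables are

$$
\zeta=-H\tau,\quad A_u=A-\dot\tau,\quad \pi_u=\pi-\tau,\quad B_u=B+\dot E-\kappa\tau .
$$

The fluid action [13], with velocities $u_{Ii}=-\partial_iv_I$, contributes $a^3(BJ+\mathcal L_{\rm m})$. Here $J=\sum_I\sigma_Iv_I$ and

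$$
\mathcal L_{\rm m}=\sum_I\left[\delta\rho_I(\dot v_I-3Hc_I^2v_I-A)-\frac{c_I^2}{2\sigma_I}\delta\rho_I^2-\frac{\sigma_I}2\kappa v_I^2\right].
$$

When (7) and (8) are added, the terms $2HB\,\delta\chi$ and $2H\kappa\,\delta\chi^2/\dot\chi$ cancel between them. The quadratic Lagrangian is $a^3\mathcal L$, with

$$
\begin{aligned}
\mathcal L={}&-3H(FH+\dot G)A^2+3HA\,\delta\dot G+6H^2A\,\delta F+(\kappa-\tfrac12C)A\,\delta G-\tfrac14\mathcal U\\
&+B\,\Pi+\tfrac12Y\left[\dot\chi(E+\dot\pi+\gamma\pi-A)+(H-\gamma)\delta\chi\right]-2H\delta\chi\,\dot E+\mathcal L_{\rm m},
\end{aligned}\tag{9}
$$

$$
\Pi=\delta\dot G-H\delta G-\Theta A+J,\qquad Y=B+\dot E-\kappa\pi,\qquad \mathcal U=\delta\hat Q\,\delta F+\delta\hat C\,\delta G .
$$

### B. Solution of the constraints

Take $Y$ as a variable in place of $B$. Then $E$ and $\pi$ are Lagrange multipliers. Define

$$
\kappa Z=-(\Pi+2H\delta\chi),\qquad W=\dot Z+HZ,\qquad \psi=\delta G-W .
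$$

The equations for $E$ and $\pi$ become

$$
\dot\chi\,Y=2\kappa W,\qquad \Pi=\dot W+(H-\gamma)W .\tag{10}
$$

They imply

$$
2H\delta\chi=-\left[\dot W+(H-\gamma)W+\kappa Z\right],\qquad \Theta A=\dot\psi-H\psi+J+(\gamma-2H)W.\tag{11}
$$

The change of variables $(\delta\chi,A)\to(Z,\Pi)$ is invertible without integration, and (10) gives $Y$ and $\Pi$ explicitly. We may therefore substitute (10) into the action. The equations for $Y$ and $\Pi$ merely determine the multipliers.

The first line of (9) simplifies by means of

$$
\delta\dot G+2H\delta\chi=H\delta G+\Theta A-J-\kappa Z .\tag{12}
$$

The gravitational terms in the second line become $-\kappa WA+\kappa W(\nu_1\Pi+\nu_2\kappa Z)$, where

$$
\nu_1=\frac{\gamma+3H}{2H\dot\chi},\qquad \nu_2=\frac{\gamma-H}{2H\dot\chi}.
$$

Integrating $W\dot W$ and $Z\dot Z$ by parts, we obtain

$$
\mathcal L=3FH^2A^2+A\left[\kappa\psi-3\dot H\delta G-3H(J+\kappa Z)\right]+\frac\kappa2\left(\mathcal KW^2-\kappa\,\mathcal GZ^2\right)-\frac{\mathcal U}4+\mathcal L_{\rm m},\tag{13}
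$$

$$
\mathcal K=-\dot\nu_1-(2\gamma-H)\nu_1,\qquad \mathcal G=\dot\nu_2-3H\nu_2 .\tag{14}
$$

No short-wavelength or quasi-static approximation has been made. The function $\gamma$, absent from the background, enters explicitly.

## IV. Preliminary cases

By (11), $\delta\chi$ contains $\ddot Z$. Whether higher derivatives survive in (13) depends on the Hessian of $f$, whose determinant we call $\Delta$. The Hessian cannot vanish, because $\dot\chi\neq0$. We work on an interval where its rank is constant and $f_{CC}$ is either identically zero or nowhere zero.

### A. Nonlinear dependence on the boundary term

Suppose $f_{CC}\neq0$ and $\Delta\neq0$. Then $\psi$ and $Z$ are independent, and

$$
\mathcal U=\left(f_{CC}\,\delta F^2-2f_{QC}\,\delta F\,\delta G+f_{QQ}\,\delta G^2\right)/\Delta .
$$

The part of (13) quadratic in the highest derivatives is nondegenerate:

$$
\frac{3FH^2}{\Theta^2}\dot\psi^2-\frac{f_{CC}}{16H^2\Delta}\ddot Z^2 .
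$$

Suppose instead $f_{CC}\neq0$ and $\Delta=0$. The image of the Hessian is then the line spanned by $(f_{QC},f_{CC})$. It contains $(\dot F,\dot G)\neq0$, so $\dot G\neq0$ and $\delta G=\dot G\,\delta\chi/\dot\chi$. The only gravitational field left is $Z$. Its third derivative appears squared, with the nonzero coefficient $3F\dot G^2/(4\Theta^2\dot\chi^2)$.

### B. Pure $f(Q)$ case

If $f_{CC}=f_{QC}=0$, then $\delta G=0$, $\psi=-W$ and $\mathcal U=\delta\chi^2/f_{QQ}$. By (2), the coefficient of $\ddot Z^2$ is

$$
\frac3{4F}-\frac1{16H^2f_{QQ}}=-\frac{3\sigma}{8FH\dot F}\neq0 .
$$

This agrees with the known pathology of $f(Q)$ [5–7].

In all three cases the fluids enter through canonical pairs $(v_I,a^3\delta\rho_I)$, and the Legendre transform in the highest gravitational derivatives is regular. Ostrogradsky's construction [14] then gives a Hamiltonian that contains the momentum $P_Z$ only through $P_Z\dot Z$. It is unbounded below. We conclude:

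> **Result 1.** Under (4), every scalar mode carries an Ostrogradsky ghost, for every $\gamma$, unless $f_{CC}=0\neq f_{QC}$.

## V. Affine models

Now let $f_{CC}=0\neq f_{QC}$. Define

$$
m=\frac1{4Hf_{QC}}=-\frac{3\dot H}{\dot G},\qquad M^2=\frac{m\sigma}{\dot G}=-\frac{3\dot H\sigma}{\dot G^2}>0 .
$$

Inverting the Hessian gives $\mathcal U=u\,\delta G^2+8Hm\,\delta G\,\delta\chi$ for some $u(t)$. The $\delta\chi^2$ term is absent, which is the degeneracy.

The same inversion, applied to the background, gives $\dot{\mathring R}=u\dot G+4Hm\dot\chi$. Also $\mathring R=12H^2-2m\dot G$, while (2) gives $\ddot G+2H\dot\chi=H\dot G-2F\dot H-\sigma$. Combining the three relations,

$$
\tfrac12u=-\dot m-5Hm-\tfrac23Fm^2+M^2 .
$$

We eliminate $\delta\chi$ from $\mathcal U$ with (12) and integrate $m\,\delta G\,\delta\dot G$ by parts. Since $3\dot H+m\Theta=2FHm$, Eq. (13) becomes

$$
\begin{aligned}
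\mathcal L={}&\frac F3(3HA-m\,\delta G)^2-(3HA-m\,\delta G)(J+\kappa Z)+\kappa A\psi\\
&-\frac{M^2}2\delta G^2+\frac\kappa2\left(\mathcal KW^2-\kappa\,\mathcal GZ^2\right)+\mathcal L_{\rm m}.
\end{aligned}\tag{15}
$$

Here $\delta G=\psi+W$ and $A$ is given by (11), so only first derivatives of $\psi$ and $Z$ occur. There are two gravitational scalars, compared with three when $f_{CC}\neq0$.

As a check, at $k=0$ the adiabatic mode solves the equations of (15). This mode has $v_I=1/H$, $\delta\rho_I=-3\sigma_I$, $\delta G=\dot G/H$ and $A=-\dot H/H^2$.

The part of (15) quadratic in velocities is

$$
\frac F3\left[\frac{3H}\Theta\left(\dot\psi+(\gamma-2H)\dot Z\right)-m\dot Z\right]^2+\frac12\left(\kappa\mathcal K-M^2\right)\dot Z^2.\tag{16}
$$

Eliminating $\delta\rho_I$ for a fluid with $c_I>0$ adds the positive square $\sigma_I(\dot v_I-A)^2/(2c_I^2)$. Dust remains a canonical pair. As usual, we call a mode *ghost-free* when its kinetic form is positive definite. By (16), this holds exactly when $\kappa\mathcal K>M^2$.

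### A. Short-wavelength regime

Set $\varphi=\psi/\Theta$ and $V_I=v_I-\varphi$. Then

$$
\Theta(A-\dot\varphi)=(\dot\Theta-H\Theta+\sigma)\varphi+\sum_I\sigma_IV_I+(\gamma-2H)W .
$$

Give weight one to $\partial_t$, $k$ and $\delta\rho_I$. Give weight zero to $\varphi$, $kZ$ and $V_I$. Then $W$ and $A-\dot\varphi$ have weight zero.

The only term of weight three in (15) is $\kappa\Theta\varphi\dot\varphi$, which integrates to $-\frac12(\dot\Theta+H\Theta)\kappa\varphi^2$. At weight two:

- The $\kappa\varphi V_I$ terms cancel.
- The coefficient of $\kappa\varphi^2$ is $\frac12(\dot\Theta+\sigma-3H\Theta)=-3FH^2$.
- The term $-3H\kappa Z\dot\varphi$ integrates to $3H\kappa\varphi\dot Z$.

Up to terms of lower weight, this leaves

$$
\begin{aligned}
\mathcal L\simeq{}&3FH^2(\dot\varphi^2-\kappa\varphi^2)+(\gamma+H)\kappa\varphi\dot Z+\frac\kappa2\left(\mathcal K\dot Z^2-\kappa\,\mathcal GZ^2\right)\\
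&+\sum_I\left[\delta\rho_I\dot V_I-\frac{c_I^2}{2\sigma_I}\delta\rho_I^2-\frac{\sigma_I}2\kappa V_I^2\right].
\end{aligned}\tag{17}
$$

The fluids keep their sound speeds. The two gravitational speeds satisfy

$$
6FH^2(c_s^2-1)(\mathcal Kc_s^2-\mathcal G)-(\gamma+H)^2c_s^2=0 .\tag{18}
$$

Let $\mathcal K>0$. The product of the roots is $\mathcal G/\mathcal K$, and the left side is nonpositive at $c_s^2=1$. So both roots are positive exactly when $\mathcal G>0$. The larger root exceeds one if $\gamma\neq-H$.

These signs also control the full time-dependent equations. Assume $\mathcal K,\mathcal G>0$ on a compact time interval. Let $q$ collect $\varphi$, $kZ$ and the $V_I$ of the fluids with pressure, whose $\delta\rho_I$ we eliminate. Put $X=(q,\dot q/k)$, and let $d=(V,\delta\rho/k^2)$ collect the dust variables.

The dust equations are $\dot V=A-\dot\varphi$ and $\partial_t(a^3\delta\rho)=a^3\,\partial\mathcal L/\partial V$. For large $k$ the full system therefore has the form

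$$
\dot X=k(\mathsf AX+\mathsf Ed)+O(1)(X,d),\qquad \dot d=O(1)(X,d).
$$

The smooth matrices $\mathsf A(t)$ and $\mathsf E(t)$ are independent of $k$, and $\mathsf A$ is the evolution matrix of (17).

The gyroscopic term $\varphi\dot Z$ does no work, so $\mathsf A$ preserves the energy form $\mathcal E$ of (17). This form is positive definite. The matrix $\mathsf A$ is invertible because no frequency vanishes.

The shifted variable $\tilde X=X+\mathsf A^{-1}\mathsf Ed$ obeys $\dot{\tilde X}=k\mathsf A\tilde X+O(1)(\tilde X,d)$. Grönwall's inequality now bounds $\mathcal E(\tilde X)+|d|^2$ by its initial value times a constant independent of $k$. On a bounded range of $k$ where $\kappa\mathcal K>M^2$, the equations are regular and such a bound is automatic. We have shown:

> **Result 2.** All modes with $k\ge k_0$ are ghost-free, and both gravitational speeds are real and nonzero, if and only if
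> $$\mathcal G>0,\qquad k_0^2\,\mathcal K>a^2M^2 .\tag{19}$$
> The linear Cauchy problem for these modes is then well posed, uniformly in $k$, on compact time intervals.

When (19) holds we call the solution *stable above $k_0$*.

### B. Long-wavelength regime

Since $M^2>0$, no $\gamma$ makes (16) positive for all $k$. If $\mathcal K>0$, its signature changes at $k_*=aM/\sqrt{\mathcal K}$. Infrared sign changes can be artifacts of the choice of variables [15], but this one is not.

Suppose that $D=\kappa\mathcal K-M^2$ has a simple zero at $t_*$. This happens for $k=k_*(t_*)$ whenever $\dot k_*(t_*)\neq0$. By (16), the Hamiltonian is $\ell^2/(2a^3D)$ plus smooth terms. Here $\ell=a^3D\dot Z$ is a smooth, nonzero linear form in the canonical variables $X$. Thus

$$
\dot X=\left(\frac{\mathsf N}{a^3D}+\mathsf B\right)X,
$$

with $\mathsf N$ and $\mathsf B$ smooth. The matrix $\mathsf N$ is the product of $\ell$ with its Hamiltonian vector, so $\mathsf N^2=0$ and $\ell\,\mathsf N=0$.

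Let $I=\int dt/(a^3D)$ and $\tilde X=(1-I\mathsf N)X$. The equation for $\tilde X$ has coefficients $O(\ln^2|t-t_*|)$, which are integrable. Its fundamental matrix therefore has an invertible limit at $t_*$.

It follows that $\ell(X)=\ell(\tilde X)$ has a nonzero limit, except for data in a hyperplane. Then $\dot Z$ has a simple pole, while $\psi$ and $Z$ diverge at most logarithmically. The gauge-invariant perturbation $\delta Q=(\psi+W)/f_{QC}$ on flat slices blows up as $(t-t_*)^{-1}$.

### C. Choice of the connection

It remains to ask how far $k_*$ can be lowered. Since $\nu_1-\nu_2=2/\dot\chi$, Eq. (14) gives

$$
\mathcal K+\mathcal G=\frac{2\ddot\chi}{\dot\chi^2}+\frac{7H^2-(\gamma+2H)^2}{H\dot\chi}.\tag{20}
$$

If $\dot\chi>0$, the right side is bounded above independently of $\gamma$. Condition (19) then fails for small $k_0$.

If $\dot\chi<0$, choose a positive function $y(t)$ and set

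$$
\gamma=H\left(1+\frac{2a^3|\dot\chi|}{y}\right).\tag{21}
$$

Then $\nu_2=-a^3/y$, and (14) and (20) give

$$
\mathcal G=\frac{a^3\dot y}{y^2},\qquad 
\mathcal K-\frac{a^2M^2}{k_0^2}=\frac{a^3}{y^2}\left(4Ha^3|\dot\chi|-\dot y\right)+12Ha^3\left(\frac1y-\mathfrak h\right),
$$

where

$$
12Ha^3\,\mathfrak h=\frac{a^2M^2}{k_0^2}-\frac{2(\ddot\chi-H\dot\chi)}{\dot\chi^2}.\tag{22}
$$

Thus (19) follows from

$$
0<\dot y\le4Ha^3|\dot\chi|,\qquad y\,\mathfrak h<1 .\tag{23}
$$

On a compact interval, $y=\varepsilon a$ satisfies (23) for small $\varepsilon>0$.

The construction also works on an open interval $(t_-,t_+)$, provided $\mathfrak h\le0$ near $t_+$. In that case $\bar{\mathfrak h}(t)=\sup_{t'\ge t}\max(\mathfrak h(t'),0)$ is finite and nonincreasing. Take a continuous $\omega>0$ with unit integral, and a smooth $\eta$ such that

$$
0<\eta\le\min\left\{4Ha^3|\dot\chi|,\ \frac{\omega}{1+\bar{\mathfrak h}}\right\}.
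$$

Then $y=\int_{t_-}^t\eta\,dt'\le1/(1+\bar{\mathfrak h}(t))$, and (23) holds. This proves:

> **Result 3.** Consider an affine model with $f_{QC}\ne0$ that obeys (4) on a compact interval. For every $k_0>0$ there is a connection making it stable above $k_0$ if and only if $f_Q-f_C$ decreases. No connection makes all $k>0$ ghost-free.

### D. Translation of $f(Q)$ histories

Take any smooth history with $H>0$ and $\dot H<0$ on $[t_0,t_1]$, together with its conserved fluids. Choose any $\chi(t)$ with $\dot\chi<0$. With $G=F-\chi$, the second equation in (2) becomes

$$
\ddot F-H\dot F+2\dot HF=\ddot\chi-3H\dot\chi-\sigma .
$$

Let $F_h$ solve the homogeneous equation with $F_h=1$ and $\dot F_h=-H$ at $t_1$. While $F_h>0$, the ratio $\dot F_h/a$ increases with time. Integrating backward therefore gives $F_h>0$ and $\dot F_h<0$ on the whole interval. Moreover, $2HF_h+\dot F_h$ has derivative $3H\dot F_h<0$ and is positive at $t_1$, so it is positive throughout.

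Adding a large multiple of $F_h$ to a particular solution gives $F>0$, $\dot G<0$ and $\Theta>0$. Since $Q(t)$ is monotonic, we can define $f_1(Q)=G$ and $f_{0,Q}=F-f_{1,Q}C$.

The first equation in (2) then holds up to a constant. Indeed, $\dot U=Q\dot F+C\dot G$ shows that both of its sides have derivative $-3H\sigma$. We absorb the constant in $f_0$. Result 3 now yields:

> **Result 4.** On a compact interval, every such history, in particular every such $f(Q)$ history, is realized by an affine model that can be made stable above any $k_0>0$.

This is an existence statement. It does not keep $F$ close to one.

## VI. DGP-like deformation

The damped model of [11] needs no reconstruction. It is

$$
f=Q+\alpha C\sqrt{1-\lambda/Q},\qquad \rho_{\rm DE}=-3Q^2f_{1,Q}=-\frac{3\alpha\lambda H}{2\sqrt{H^2+\lambda/6}},\tag{24}
$$

with $\alpha\lambda<0$, dust and radiation. Define

$$
\Omega=\frac{\rho_{\rm DE}}{3H^2},\quad \beta=\frac{d\ln\rho_{\rm DE}}{d\ln H^2}=\frac{\lambda}{2(6H^2+\lambda)},\quad \epsilon=-\frac{\dot H}{H^2},\quad \epsilon_0=\frac{3\sigma}{2\rho}.
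$$

Then $\beta<1/2$ and $\Omega=-6\alpha\beta/\sqrt{1-2\beta}$. As $a$ runs from $0$ to $\infty$, $\Omega$ increases from $0$ to $1$, and $\epsilon_0$ decreases from $2$ to $3/2$.

With primes denoting $d/d\ln a$, the Friedmann equation gives

$$
\epsilon=\epsilon_0(1-r),\qquad r=\frac{(1-\beta)\Omega}{1-\beta\Omega}\in(0,1),
$$

$$
\Omega'=2\epsilon(1-\beta)\Omega,\qquad \beta'=2\epsilon\beta(1-2\beta).
$$

Direct substitution yields

$$
F=1-\frac{\Omega(3-\epsilon)}6,\quad G'=-\frac{\epsilon\Omega}3,\quad \Theta=H(2-\Omega),\quad M^2=\frac{54H^2(1-\beta\Omega)}{\Omega^2}.
$$

In particular, $F>1/2$, $\Theta>0$ and $f_{QC}\neq0$ at all times.

### A. Sign of $\dot\chi$

Differentiating $F-G$ gives $\chi'=\epsilon\Omega\,\mathcal S/3$, where

$$
\mathcal S=-2+3\beta+(1-\beta)\epsilon+\frac{\epsilon'}{2\epsilon}=-2+3\beta+\frac{\epsilon_0'}{2\epsilon_0}+\epsilon_0\mathcal B,\tag{25}
$$

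$$
\mathcal B=(1-\beta)(1-r)-r+r(1-r)\frac{\beta(2-3\beta)}{1-\beta}.
$$

If $\lambda<0$, then $\beta<0$ and $\mathcal B<1-\beta$. Since $\epsilon_0\le2$ and $\epsilon_0'\le0$, we obtain $\mathcal S<\beta<0$.

If $\lambda>0$, then $0<\beta<1/2$. Using $(2-3\beta)/(1-\beta)\le2$,

$$
\mathcal B\le1-\beta-r(2-3\beta).
$$

With $x=\sqrt{1-2\beta}$ we have

$$
(1-\beta)(2-3\beta)=\tfrac14(1+x^2)(1+3x^2)\ge\tfrac14(1+4x^2)\ge x .
$$

Since $r>(1-\beta)\Omega$, this gives $r(2-3\beta)>6|\alpha|\beta$. For $|\alpha|\ge1/12$ it follows that $\mathcal B<1-3\beta/2$, and again $\mathcal S<0$.

### B. Late-time regime

Near de Sitter space, $H^2$ is analytic in $\rho$, because $d\rho/dH^2=3(1-\beta\Omega)>0$. It is therefore analytic in $1/a$.

In this limit $\mathcal S\to3\beta-7/2<0$. Hence $\dot\chi=-{\rm const}\times a^{-3}\left[1+O(1/a)\right]$ with a positive constant, and $\ddot\chi/\dot\chi\to-3H$.

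The second term on the right of (22) behaves as $-8H/|\dot\chi|\propto-a^3$, whereas the first is $O(a^2)$. So $\mathfrak h<0$ at late times, and the open-interval construction of Sec. V C applies.

> **Result 5.** Let $\alpha\lambda<0$, and suppose that $\lambda<0$ or $|\alpha|\ge1/12$. For every $k_0>0$ there is a smooth $\gamma(t)$ for which the model (24) is stable above $k_0$ for all $0<a<\infty$.

### C. Brief summary

Put $\Omega_\lambda=\lambda/(6H_0^2)$. The normalization of [11] is $3|\alpha\Omega_\lambda|=\Omega_{{\rm DE},0}\sqrt{1+\Omega_\lambda}$. For $\Omega_{{\rm DE},0}\ge2/3$, Result 5 covers every nonzero $\Omega_\lambda$ in $(-1,8]$. The fit reported in [11] is $\Omega_\lambda=0.20^{+0.20}_{-0.17}$, with $\Omega_{{\rm DE},0}\simeq0.69$. Since $\gamma$ does not affect the background, that fit is unchanged.

On a spatial torus of side $L$, the choice $k_0=2\pi/L$ covers every inhomogeneous mode. The model $f=Q-\alpha C/Q$ with $\alpha<0$ has exactly the $\Lambda$CDM background, and it shares these properties. For it, $\beta=0$ and $\mathcal S\le-4r<0$.

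Three ingredients are needed:

1. **The boundary term.** The $f(Q)$ counterpart with the same expansion has the ghost of Sec. IV B for every $\gamma$.
2. **The damping.** The undamped DGP model has $\beta=1/2$. In its radiation era (25) gives $\mathcal S\to1/2$, so $\dot\chi>0$ and it fails the criterion of Result 3.
3. **The connection.** For the customary choice $\gamma=0$, Eq. (14) gives $\mathcal K=\frac{3}{2a\dot\chi^2}\,\partial_t(a\dot\chi)$. The function $a\dot\chi$ is negative and tends to zero at the big bang, so it must decrease at some time. At that time $\mathcal K<0$ and every mode contains a ghost.

## VII. Conclusions

We have reduced the scalar perturbations of $f(Q,C)$ gravity on Connection I to a quadratic action valid at all wavenumbers. Among cosmologies with evolving $f_Q-f_C$, only those with $f_{CC}=0\neq f_{QC}$ escape the Ostrogradsky ghost. The condition that lowers the order of the Friedmann equation is also the degeneracy condition of the perturbations. It follows that the background correspondence with $f(Q)$ does not extend to stability.

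Within this class, the sign of $\dot f_Q-\dot f_C$ decides whether ghosts and gradient instabilities can be removed up to an arbitrary wavelength. The damped DGP model has the required sign throughout its history. This confirms, at linear order and in a finite volume of any size, the possibility raised in [11].

The scope of these results is limited in four ways:

- On $\mathbb R^3$, sufficiently long waves always fail the kinetic condition, and they generically diverge when they cross $k_*$.
- The field equations allow the connection (21) but do not select it, and one of its scalar speeds is superluminal.
- Our bound excludes growth rates that increase without limit with $k$. It does not quantify Jeans-type or tachyonic growth.
- The transverse perturbations of the connection are absent from the quadratic action, which signals strong coupling as in $f(Q)$ [5,8]. We have not shown that the degeneracy persists on less symmetric backgrounds, and we do not claim that the nonlinear theory is ghost-free.

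## References

[1] J. Beltrán Jiménez, L. Heisenberg and T. Koivisto, Phys. Rev. D **98**, 044048 (2018).

[2] J. Beltrán Jiménez, L. Heisenberg, T. S. Koivisto and S. Pekar, Phys. Rev. D **101**, 103507 (2020).

[3] S. Capozziello, V. De Falco and C. Ferrara, Eur. Phys. J. C **83**, 915 (2023).

[4] A. De, T.-H. Loo and E. N. Saridakis, JCAP **03** (2024) 050.

[5] D. A. Gomes, J. Beltrán Jiménez, A. Jiménez Cano and T. S. Koivisto, Phys. Rev. Lett. **132**, 141401 (2024).

[6] L. Heisenberg, M. Hohmann and S. Kuhn, *Cosmological teleparallel perturbations*, arXiv:2311.05495.

[7] *Gravitational wave in symmetric teleparallel gravity with different connections*, arXiv:2311.06600.

[8] J. Beltrán Jiménez, A. Jiménez Cano and T. S. Koivisto, *Physical nonviability of $f(\mathbb Q)$ in the scalar-tensor representation*, arXiv:2606.30036.

[9] *Scalar perturbation and density contrast evolution in $f(Q,C)$ gravity*, arXiv:2412.05382.

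[10] I. Ayuso, *Degenerate and connection-dependent cosmological sectors in $f(Q,C)$ gravity*, arXiv:2607.05521.

[11] M. Artola, I. Ayuso, R. Lazkoz, G. Olmo and V. Salzano, *Geometric acceleration in $f(Q,C)$ theories*, arXiv:2510.27415.

[12] D. Langlois and K. Noui, JCAP **02** (2016) 034.

[13] B. F. Schutz and R. Sorkin, Ann. Phys. **107**, 1 (1977).

[14] R. P. Woodard, Scholarpedia **10**, 32243 (2015).

[15] A. E. Gümrükçüoğlu, S. Mukohyama and T. P. Sotiriou, Phys. Rev. D **94**, 064001 (2016).
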